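\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[H\"older solutions to stochastic 3D Euler equations]{A short construction of stationary H\"older solutions\\ to the stochastic 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

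\begin{abstract}
L\"u and Zhu proved that the three-dimensional Euler equations with additive noise have infinitely many probabilistically strong solutions, and infinitely many stationary solutions, in $C(\R;C^\vartheta)$. We give a short, self-contained proof under the same assumption on the noise. It yields a larger exponent $\vartheta$, prescribed mean energy and zero pressure. The solution is an Ornstein--Uhlenbeck process plus a series of explicit shear waves, and a uniform random shift of time makes it stationary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study an ideal incompressible fluid on $\T^3=\R^3/(2\pi\Z)^3$ under a random force which is white in time:
\begin{equation}\label{euler}
\dd u+\dv(u\otimes u)\,\dd t+\nabla P\,\dd t=\dd B,\qquad \dv u=0 .
\end{equation}
Here $u$ is the velocity, $P$ is the pressure, and $B$ is a two-sided $GG^*$-Wiener process with values in the divergence-free vector fields of mean zero. Solutions are understood as in \cite{LZ}.

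\begin{definition}\label{def:sol}
An analytically weak solution of \eqref{euler} consists of a probability space with a complete right-continuous filtration $(\cF_t)_{t\in\R}$, a process $B$ as above which is a Wiener process for this filtration, and an adapted divergence-free process $u$ with paths in $C(\R\times\T^3)$, such that almost surely
\begin{equation}\label{weak}
\langle u(t)-u(s),\psi\rangle=\int_s^t\langle u,u\cdot\nabla\psi\rangle\,\dd r+\langle B(t)-B(s),\psi\rangle
\end{equation}
for all $s\le t$ and all divergence-free $\psi\in C^\infty(\T^3;\R^3)$.
\end{definition}

Without noise, De Lellis and Sz\'ekelyhidi used convex integration to construct bounded \cite{DLS09}, continuous \cite{DLS13} and H\"older continuous \cite{DLS14} weak solutions. Isett \cite{Is18} reached every exponent below $1/3$. For \eqref{euler}, Hofmanov\'a, Zhu and Zhu proved non-uniqueness in law \cite{HZZa}. They also constructed stationary solutions in a Sobolev space \cite{HZZb} by putting expectations into the iteration, as in \cite{CDZ}.

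L\"u and Zhu \cite{LZ} obtained global and stationary solutions in a H\"older space, assuming only that
\begin{equation}\label{noise}
\Tr\big((-\Delta)^{\frac32+\sigma}GG^*\big)<\infty\quad\text{for some }\sigma>0 .
\end{equation}
Their proof uses Beltrami waves composed with flow maps, stationary phase estimates, a truncation of the noise, six inductive bounds together with an energy estimate, and a Krylov--Bogoliubov argument. L\"u \cite{Lu} gave another proof, based on moment estimates and the scheme of \cite{DLS13}. For smoother noise, Kinra and Koley \cite{KK} improved the exponent, and L\"u, L\"u and Zhu \cite{LLZ} reached every exponent below $1/3$ on the time interval $[0,\infty)$. Dissipative solutions are studied further in \cite{PT,CZ}.

The purpose of this paper is to prove the results of \cite{LZ} by a more elementary argument. We do not try to optimize the exponent.

\subsection{Main results}
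Throughout the paper we assume \eqref{noise} and set
\[
\bar\sigma=\min\{\sigma,1\},\qquad \vartheta=\frac{\bar\sigma}{7000}.
\]
We write $e_*$ for the constant in \eqref{estar} below, which depends only on the noise. The first result contains \cite[Theorem 1.2]{LZ}.

\begin{theorem}\label{thm:strong}
Let $(\cF_t)_{t\in\R}$ be the normal filtration generated by $B$. For every bounded Lipschitz function $e:\R\to[e_*,\infty)$, equation \eqref{euler} has an analytically weak solution $u$, adapted to this filtration and with paths in $C(\R;C^\vartheta)$, such that
\begin{equation}\label{concl}
\E\|u(t)\|_{L^2}^2=e(t)\quad(t\in\R),\qquad
\sup_{t\in\R}\E\|u\|^p_{C^\vartheta([t,t+1]\times\T^3)}<\infty\quad(1\le p<\infty).
\end{equation}
In particular, there are infinitely many such solutions, with distinct laws.
\end{theorem}

\begin{remark}
Our $\vartheta$ exceeds the upper end $\min\{\frac{\sigma}{120\cdot7^5},\frac1{3\cdot7^5}\}$ of the range in \cite{LZ}, so that whole range is covered. As in \cite[Theorem 3.4]{LZ}, the mean energy is prescribed above a threshold set by the noise. Our solutions satisfy \eqref{weak} for every smooth $\psi$, divergence-free or not, so one may take $P=0$.
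\end{remark}

On the path space $C(\R;C^\vartheta)\times C(\R;C^\vartheta)$ define the shifts
\[
S_t(u,B)=\big(u(\cdot+t),\,B(\cdot+t)-B(t)\big),\qquad t\in\R .
\]

\begin{definition}
An analytically weak solution is stationary if $\cL[S_t(u,B)]=\cL[u,B]$ for all $t\in\R$, where $\cL$ denotes the law.
\end{definition}

The second result contains \cite[Theorem 1.6]{LZ}.

\begin{theorem}\label{thm:stat}
For every $K\ge e_*$, equation \eqref{euler} has a stationary solution with paths in $C(\R;C^\vartheta)$ which satisfies \eqref{concl} with $e\equiv K$. In particular, there are infinitely many stationary solutions.
\end{theorem}

\subsection{The method and its sources}
We replace $u\otimes u$ by an independent unknown $U$. The equation becomes linear, and the Ornstein--Uhlenbeck process gives a solution. We then add smooth solutions of the homogeneous linear system until $U-u\otimes u$ no longer depends on $x$. Three observations keep the proof short.
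\begin{enumerate}
\item Each step treats one rank-one component of $U-u\otimes u$ with a shear wave. A single second-order differential operator turns this wave into an exact solution of the linear system, so no error term has to be written as a divergence.
\item We truncate and mollify only the coefficients of the wave, and never the noise or the equation. The waves then obey deterministic bounds, and every error is bounded by a small number times a fixed power of one random variable.
\item For constant $e$, the construction commutes with the time shift by $2\pi$. This makes a compactness argument unnecessary.
\end{enumerate}

Several ingredients are known. The linear relaxation and the use of potentials come from \cite{DLS09}, and the partition of unity in the velocity comes from \cite{DLS13}. Removing one rank-one component at a time is Nash's idea \cite{Nash}. For fluid equations it was used by Isett and Vicol \cite{IV}, who observed that it avoids Beltrami flows, and by Tao and Zhang \cite{TZa,TZb}; the profile $f$ in Section~\ref{sec:wave} is modelled on these works. Demmel and Wiedemann \cite{DW} use a shear wave with a second-order potential, and read off the energy from the trace of $U$, in an $L^2$ construction. For a constant background velocity, the part of our potential that produces the velocity perturbation agrees with theirs. One-sided mollifiers and the use of the mean energy gap in the amplitude are taken from \cite{HZZb,LZ}, and the idea of securing pathwise bounds by truncation is from \cite{LZ}. Randomizing the phase of a periodic process is a classical device. No result of these papers is used in the proofs.

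\subsection*{Organization of the paper}
Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:setup} we state the iterative proposition and deduce Theorem~\ref{thm:strong}. The waves are built in Section~\ref{sec:wave}, and the proposition is proved in Section~\ref{sec:iter}. Section~\ref{sec:stat} contains the proof of Theorem~\ref{thm:stat}.

\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with a deterministic constant $C$. This constant may depend on $\sigma$, $G$ and $e$, but not on $t$, on the step $q$, or on the small parameter $\delta_0$ introduced below.

\subsection{Function spaces and matrices}
Points of $\R\times\T^3$ are denoted by $X=(t,x)$, and $\partial=(\partial_t,\nabla)$. We put $Q_t=[t,t+1]\times\T^3$. Norms on $Q_t$ refer to time and space jointly. Vectors and matrices carry the Euclidean norm, and $a\odot b=a\otimes b+b\otimes a$.

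Let $k_1,k_2,k_3$ be the standard basis of $\R^3$. Let $\xi_0,\dots,\xi_5$ be the unit vectors $k_j$ and $(k_j+k_l)/\sqrt2$, $j<l$. Each of them is orthogonal to some basis vector. Every symmetric $3\times3$ matrix has a unique expansion
\[
R=\sum_{i=0}^5c_i(R)\,\xi_i\otimes\xi_i .
\]
The coefficients are $R_{jj}-\sum_{l\ne j}R_{jl}$ and $2R_{jl}$, so $|c_i(R)|\le2|R|$. The indices of $\xi_i$ and $c_i$ are read modulo $6$.

\subsection{Probabilistic elements}
We normalize $B(0)=0$, and $(\cF_t)$ is the usual augmentation of the filtration generated by the increments of $B$ before time $t$. Set
\[
z(t)=\int_{-\infty}^t\mathrm e^{s-t}\,\dd B(s),\qquad Z=\nabla\Delta^{-1}z+(\nabla\Delta^{-1}z)^T .
\]
Then $z$ is adapted, stationary and divergence-free, and $\dd z+z\,\dd t=\dd B$. The matrix field $Z$ is symmetric, has spatial mean zero, and satisfies $\dv Z=z$.

\begin{lemma}\label{lem:z}
For $0<\alpha\le\bar\sigma/4$, the norm of $(z,Z)$ in $C^\alpha([t-1,t+1]\times\T^3)$ has finite moments of all orders, which do not depend on $t$.
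\end{lemma}

\begin{proof}
Let $H=H^{3/2+\sigma}$. By \eqref{noise}, $z$ is a centered stationary Gaussian process in $H$, and
\[
\E\|z(t)-z(s)\|_H^2=2(1-\mathrm e^{-|t-s|})\,\E\|z(0)\|_H^2\lesssim|t-s| .
\]
By Gaussianity, $\E\|z(t)-z(s)\|_H^p\le C_p|t-s|^{p/2}$ for every $p\ge2$. Kolmogorov's criterion (see \cite{DPZ}) shows that the norm of $z$ in $C^{1/4}([t-1,t+1];H)$ has all moments. Finally, the map $z\mapsto Z$ is bounded in the norm of $H$, and $H\subset C^\alpha(\T^3)$.
\end{proof}

From now on we discard the null set on which one of these norms is infinite or the equation for $z$ fails. The energy threshold is
\begin{equation}\label{estar}
e_*=6(2\pi)^3\big(1+2\,\E\|Z(0)-z(0)\otimes z(0)\|_{C^0}\big).
\end{equation}

\section{The iteration and the existence theorem}\label{sec:setup}

\subsection{Set-up and iterative proposition}
Fix $e$ as in Theorem~\ref{thm:strong}. Consider the linear system
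\begin{equation}\label{lin}
\dd u+\dv U\,\dd t=\dd B,\qquad\dv u=0,\qquad\int_{\T^3}\Tr U\,\dd x=e(t),
\end{equation}
for a vector field $u$ and a symmetric matrix field $U$. One solution is
\[
u_0=z,\qquad U_0=Z+\frac{e(t)}{6(2\pi)^3}\sum_{i=0}^5\xi_i\otimes\xi_i .
\]
We obtain further solutions by adding smooth pairs $(w,W)$, with $W$ symmetric, such that
\begin{equation}\label{hom}
\partial_tw+\dv W=0,\qquad\dv w=0,\qquad\int_{\T^3}W\,\dd x=0 .
\end{equation}

Let $\delta_0\le\frac12$ be the reciprocal of an integer, and put
\[
\delta_{q+1}=\delta_q^2,\qquad\beta=\lceil32/\bar\sigma\rceil,\qquad\alpha=8/\beta .
\]
Then $\vartheta<\alpha\le\bar\sigma/4$. The size of the noise enters only through
\[
N_t=1+\|(u_0,U_0)\|_{C^\alpha([t-1,t+1]\times\T^3)} .
\]
By Lemma~\ref{lem:z}, $\sup_t\E N_t^p<\infty$ for every $p<\infty$.

\begin{proposition}\label{prop}
If $\delta_0$ is small enough, there are adapted smooth solutions $(w_q,W_q)$, $q\ge0$, of \eqref{hom} with the following properties. Put
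\begin{equation}\label{uq}
(u_q,U_q)=(u_0,U_0)+\sum_{j<q}(w_j,W_j),\qquad R_q=U_q-u_q\otimes u_q .
\end{equation}
Then for all $t\in\R$,
\begin{align}
\|w_q\|_{C^1(Q_t)}&\lesssim\delta_q^{-\beta-16}&&(q\ge0),\label{p1}\\
\|w_q\|_{C^0(Q_t)}&\lesssim N_t^8\,\delta_{q-6}^{1/2}&&(q\ge6),\label{p2}\\
\|R_q-M_q\|_{C^0(Q_t)}&\lesssim N_t^9\,\delta_{q-6}&&(q\ge6),\label{p3}
\end{align}
where $M_q$ is a random matrix which depends on time only and has expectation zero. If $e$ is constant, then replacing $B$ by $B(\cdot+2\pi)-B(2\pi)$ replaces each $u_q$ by $u_q(\cdot+2\pi)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:strong}}
Since $\delta_{q-6}^{1/2}=\delta_q^{1/128}$, interpolation between \eqref{p1} and \eqref{p2} gives, for $q\ge6$,
\[
\|w_q\|_{C^\vartheta(Q_t)}\lesssim N_t^8\,\delta_q^{\varepsilon},\qquad
\varepsilon=\frac{1-\vartheta}{128}-(\beta+16)\vartheta .
\]
We have $\beta+16\le49/\bar\sigma$, so $\varepsilon\ge0.0078-0.007>0$. The first six waves are bounded deterministically by \eqref{p1}. Hence $u_q$ converges in $C^\vartheta(Q_t)$, pathwise and in every $L^p(\Omega)$, to an adapted divergence-free field $u$. Moreover, $\|u\|_{C^\vartheta(Q_t)}\le C(\delta_0)N_t^8$, which gives the moment bound in \eqref{concl}. Each $u_q$ lies in $C(\R;C^\vartheta)$ because $\vartheta<\alpha$, and therefore so does $u$.

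The pair $(u_q,U_q)$ solves \eqref{lin}, and $M_q$ does not depend on $x$. So for every smooth $\psi$ and all $s\le t$,
\[
\langle u_q(t)-u_q(s),\psi\rangle=\int_s^t\langle u_q\otimes u_q+R_q-M_q,\nabla\psi\rangle\,\dd r+\langle B(t)-B(s),\psi\rangle .
\]
By \eqref{p3}, this yields \eqref{weak} in the limit. Finally, the last identity in \eqref{lin} and $\E M_q=0$ give
\[
e(t)-\E\|u_q(t)\|_{L^2}^2=\E\int_{\T^3}\Tr(R_q-M_q)\,\dd x=O(\delta_{q-6}),
\]
so $\E\|u(t)\|_{L^2}^2=e(t)$. Different functions $e$ give different laws. \qed

\section{Shear waves}\label{sec:wave}

This section is deterministic. Fix $\xi\in\{\xi_0,\dots,\xi_5\}$ and a basis vector $k\perp\xi$, and write $D=k\cdot\nabla$.

\subsection{A potential}
We regard vectors in $\R^3$ as space-time vectors whose time component, with index $0$, vanishes. Let $\Dv$ be the space-time divergence. For a smooth symmetric $4\times4$ matrix field $\Psi$ on $\R\times\T^3$, put
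\begin{equation}\label{L}
L\Psi=D^2\Psi-k\odot D\Dv\Psi+(\Dv\Dv\Psi)\,k\otimes k .
\end{equation}

\begin{lemma}\label{lem:pot}
If $\Psi^{00}=0$, then $L\Psi=\begin{pmatrix}0&w^T\\ w&W\end{pmatrix}$, where $(w,W)$ solves \eqref{hom}.
\end{lemma}

\begin{proof}
The matrix $L\Psi$ is symmetric, and its $00$ entry is $D^2\Psi^{00}=0$. With $g=\Dv\Dv\Psi$ we have
\[
\Dv L\Psi=D^2\Dv\Psi-\big(kDg+D^2\Dv\Psi\big)+kDg=0 .
\]
These are the two differential equations in \eqref{hom}. Since $\Psi^{00}=0$, every term of $L\Psi$ contains a spatial derivative, so its spatial mean vanishes.
\end{proof}

\subsection{Construction of the perturbation}

\begin{lemma}\label{lem:wave}
Let $\delta^{-1}$ and $\ell^{-1}$ be positive integers. Let $v$ be a smooth vector field and $a$ a smooth function on $\R\times\T^3$ with
\begin{equation}\label{hyp}
|\partial^mv|+|\partial^ma|\lesssim\delta^{-1}\ell^{-m},\qquad0\le m\le3 .
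\end{equation}
Then there is a smooth solution $(w,W)$ of \eqref{hom} such that, pointwise,
\begin{gather}
|w|\lesssim|a|+\delta^3,\qquad|W|\lesssim\delta^{-2},\qquad|\partial w|+|\partial W|\lesssim\delta^{-16}\ell^{-1},\label{w1}\\
|W-v\odot w-w\otimes w+a^2\xi\otimes\xi|\lesssim\delta^2 .\label{w2}
\end{gather}
The value of $(w,W)$ at $(t,x)$ is a fixed continuous function of $(t,x)$ and of the derivatives of $(v,a)$ of order at most two at $(t,x)$. This function is $2\pi$-periodic in $t$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(\cdot-j)^2=1$. Let $\mu=\delta^{-4}$ and $\lambda=\delta^{-11}\ell^{-1}$. Put $n_j=1$ for even $j$ and $n_j=2$ for odd $j$, and define
\[
a_j=\sqrt2\,a\,\chi(\mu\,v\cdot k-j),\qquad
\theta_j=n_j\lambda\Big(k\cdot x-\frac j\mu\,t\Big),\qquad
f=\sum_{j\in\Z}a_j\cos\theta_j .
\]
Thus the $j$th wave is present only where its speed $j/\mu$ is within $1/\mu$ of $v\cdot k$. Only consecutive $a_j$ have overlapping supports, and $\sum_ja_j^2=2a^2$. Hence $|f|\le2|a|$ and
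\[
f^2-a^2=\frac12\sum_ja_j^2\cos2\theta_j+\sum_ja_ja_{j+1}\big(\cos(\theta_j+\theta_{j+1})+\cos(\theta_j-\theta_{j+1})\big).
\]
With $\hat v=(1,v)$, we can therefore write
\begin{equation}\label{target}
T:=f\,\hat v\odot\xi+(f^2-a^2)\,\xi\otimes\xi=\sum A\cos\theta .
\end{equation}
In this sum, either $(A,\theta)=(a_j\,\hat v\odot\xi,\theta_j)$, or $A$ is a scalar multiple of $\xi\otimes\xi$ and $\theta$ is one of $2\theta_j$, $\theta_j\pm\theta_{j+1}$. In all cases $A^{00}=0$, and $\theta$ is linear with
\[
\partial\theta=n\lambda\zeta,\qquad\zeta=(\zeta^0,k),\qquad n\in\Z,\quad1\le|n|\le4 .
\]
Here $n\neq0$ because $n_j\ne n_{j+1}$. At each point at most six terms contribute. We define
\[
\begin{pmatrix}0&w^T\\ w&W\end{pmatrix}=\sum L\Big(-\frac{A\cos\theta}{(n\lambda)^2}\Big).
\]
Since $\lambda$ and $\lambda/\mu$ are integers, each $\cos\theta$ is $2\pi$-periodic in all variables. Lemma~\ref{lem:pot} gives \eqref{hom}, and the last assertion of the lemma is clear from the formula.

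It remains to estimate each term. On the support of $a_j$ we have $|j|/\mu\le|v|+1\lesssim\delta^{-1}$. By \eqref{hyp} and the chain rule, each derivative of $A$ costs at most a factor $\mu\delta^{-1}\ell^{-1}=\delta^6\lambda$. Thus, on the support of $A$,
\begin{equation}\label{amp}
|\partial\theta|\lesssim\delta^{-1}\lambda,\qquad|\partial^mA|\lesssim\delta^{-2}(\delta^6\lambda)^m\quad(0\le m\le3).
\end{equation}
Separating the terms in which both derivatives in \eqref{L} fall on the cosine, we obtain
\[
L\Big(-\frac{A\cos\theta}{(n\lambda)^2}\Big)=\big(A-k\odot A\zeta+(\zeta\cdot A\zeta)\,k\otimes k\big)\cos\theta
+O\Big(\frac{|\partial A||\partial\theta|+|\partial^2A|}{\lambda^2}\Big).
\]
The remainder is $O(\delta^3)$ by \eqref{amp}. Since $\xi\cdot\zeta=0$, we have $A\zeta=0$ when $A$ is a multiple of $\xi\otimes\xi$. When $A=a_j\,\hat v\odot\xi$, we have
\[
A\zeta=a_j\,(v\cdot k-j/\mu)\,\xi=O(\delta^{-1}\mu^{-1})=O(\delta^3),\qquad\zeta\cdot A\zeta=0 .
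\]
So the matrix formed by $(w,W)$ equals $T+O(\delta^3)$. By \eqref{target}, this means that
\[
w=f\xi+O(\delta^3),\qquad W=f\,v\odot\xi+(f^2-a^2)\,\xi\otimes\xi+O(\delta^3).
\]
As $|f|+|v|\lesssim\delta^{-1}$, this proves \eqref{w2} and the first two bounds in \eqref{w1}. Finally, $\partial w$ and $\partial W$ involve three derivatives of $\lambda^{-2}A\cos\theta$. By \eqref{amp} they are bounded by a constant times $\lambda^{-2}\delta^{-2}(\delta^{-1}\lambda)^3=\delta^{-16}\ell^{-1}$.
\end{proof}

\section{Inductive estimates and proof of Proposition~\ref{prop}}\label{sec:iter}

\subsection{Definition of the step}
Fix a nonnegative $\varphi\in C_c^\infty(\R^{1+3})$ of integral one, supported in $\{|X|<1,\ t>0\}$. Put $\varphi_\ell=\ell^{-4}\varphi(\cdot/\ell)$ and $\ell_q=\delta_q^\beta$.

Suppose that $(w_j,W_j)$ is defined for $j<q$, so that $u_q$, $U_q$ and $R_q$ are given by \eqref{uq}. Step $q$ treats the coefficient $c_q(R_q)$. Set
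\begin{equation}\label{b}
m_q(t)=\min_{x\in\T^3}c_q(R_q)(t,x),\qquad\kappa_q(t)=\big(\E m_q(t)-\delta_q\big)_+,\qquad
b_q=\big(c_q(R_q)-m_q+\kappa_q\big)^{1/2}.
\end{equation}
The term $\kappa_q$ serves only to prescribe the energy. We truncate and mollify:
\[
v_q=\varphi_{\ell_q}*\big(u_q\mathbf 1_{\{|u_q|\le1/\delta_q\}}\big),\qquad
a_q=\varphi_{\ell_q}*\big(b_q\mathbf 1_{\{b_q\le1/\delta_q\}}\big).
\]
For every realization of the noise, these fields satisfy \eqref{hyp} with $(\delta,\ell)=(\delta_q,\ell_q)$ and a universal constant. Let $(w_q,W_q)$ be the pair given by Lemma~\ref{lem:wave} for $v_q$, $a_q$ and $\xi=\xi_q$. By \eqref{w1}, we have on all of $\R\times\T^3$
\begin{equation}\label{det}
|w_q|\lesssim\delta_q^{-1},\qquad|W_q|\lesssim\delta_q^{-2},\qquad|\partial w_q|+|\partial W_q|\lesssim\delta_q^{-\beta-16}.
\end{equation}
This proves \eqref{p1}. It also shows that $m_{q+1}(t)$ is integrable, so the recursion can continue. The pair $(w_q,W_q)$ is adapted, because the convolution uses only the past and the formula in Lemma~\ref{lem:wave} is local.

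Suppose that $e$ is constant, and let $B'=B(\cdot+2\pi)-B(2\pi)$. Replacing $B$ by $B'$ shifts $(u_0,U_0)$ by $2\pi$ in time. Assume that it does the same to $(u_q,U_q)$. Since $B'$ and $B$ have the same law, $\kappa_q$ is then $2\pi$-periodic. All the other operations above commute with this shift, so $(u_{q+1},U_{q+1})$ is shifted as well. This proves the last assertion of the proposition.

\subsection{The error of one step}
Fix $t$, and write $N=N_t$, $\delta=\delta_q$ and $\ell=\ell_q$. Let $X,Y\in[t-1,t+1]\times\T^3$ with $|X-Y|\le\ell$. For $p\ge1$ we have $\sum_{j<q}\delta_j^{-p}\le2\delta^{-p/2}$. Hence \eqref{det} gives
\begin{gather*}
|u_q(X)|\lesssim N\delta^{-1/2},\qquad|U_q(X)|\lesssim N\delta^{-1},\\
|(u_q,U_q)(X)-(u_q,U_q)(Y)|\lesssim N\ell^\alpha+\ell\,\delta^{-(\beta+16)/2}\lesssim N\delta^8,
\end{gather*}
where we used $\alpha\beta=8$ and $\beta\ge32$. It follows that
\[
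|R_q(X)|\lesssim N^2\delta^{-1},\qquad|R_q(X)-R_q(Y)|\lesssim N^2\delta^7 .
\]
These two bounds pass to $m_q$, then to $\kappa_q$ because $\E N^2\lesssim1$, and so to $b_q^2$. Since $|\sqrt r-\sqrt{r'}|\le|r-r'|^{1/2}$, both $g=u_q$ and $g=b_q$ satisfy
\[
|g(X)|\lesssim N\delta^{-1/2},\qquad|g(X)-g(Y)|\lesssim N\delta^3 .
\]
The part of $g$ removed by the truncation is at most
\[
|g|\,\mathbf 1_{\{|g|>1/\delta\}}\le\delta^7|g|^8\lesssim N^8\delta^3 .
\]
Adding the mollification error, we conclude that
\begin{equation}\label{approx}
|u_q-v_q|+|b_q-a_q|\lesssim N^8\delta_q^3\quad\text{on }Q_t .
\end{equation}

By definition, $R_{q+1}=R_q+W_q-u_q\odot w_q-w_q\otimes w_q$. Therefore
\begin{align*}
R_{q+1}-R_q+b_q^2\,\xi_q\otimes\xi_q
={}&\big(W_q-v_q\odot w_q-w_q\otimes w_q+a_q^2\,\xi_q\otimes\xi_q\big)\\
&+(v_q-u_q)\odot w_q+(b_q^2-a_q^2)\,\xi_q\otimes\xi_q .
\end{align*}
We bound the first term by \eqref{w2}. For the other two we use \eqref{approx} and $|w_q|+a_q+b_q\lesssim N\delta_q^{-1}$. The result is
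\begin{equation}\label{step}
R_{q+1}=R_q-b_q^2\,\xi_q\otimes\xi_q+O(N^9\delta_q^2)\quad\text{on }Q_t .
\end{equation}

\subsection{Six consecutive steps}
By \eqref{b} and \eqref{step}, step $q$ changes the coefficient $c_q$ to $m_q-\kappa_q+O(N^9\delta_q^2)$. The next five steps act in the other five directions, so they change this coefficient only by $O(N^9\delta_q^2)$. Thus, on $Q_t$,
\begin{equation}\label{six}
c_q(R_n)=m_q-\kappa_q+O(N^9\delta_q^2),\qquad q<n\le q+6 .
\end{equation}

We claim that if $\delta_0$ is small, then $\E m_q\ge\delta_q$ at all times and for all $q$. Equivalently, $\kappa_q=\E m_q-\delta_q$. For $q\le5$, the direction $\xi_q$ has not been used before step $q$. So \eqref{step} gives, at time $t$,
\[
c_q(R_q)=c_q(R_0)+O(N^9\delta_0^2),\qquad
c_q(R_0)\ge\frac{e(t)}{6(2\pi)^3}-2\|Z(t)-z(t)\otimes z(t)\|_{C^0}.
\]
By \eqref{estar} and the stationarity of $z$, we get $\E m_q\ge1-C\delta_0^2$. Next, suppose that the claim holds for some $q$. Then \eqref{six} reads
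\begin{equation}\label{six2}
c_q(R_n)=m_q-\E m_q+\delta_q+O(N^9\delta_q^2),\qquad q<n\le q+6 .
\end{equation}
Take $n=q+6$, minimize over $x$ and take expectations. Since $c_{q+6}=c_q$, this gives $|\E m_{q+6}-\delta_q|\le C\delta_q^2$. The constant $C$ does not depend on $\delta_0$, and we now fix $\delta_0$ so that $C\delta_0\le\frac12$. Then the claim holds for $q\le5$, and it passes from $q$ to $q+6$ because
\begin{equation}\label{mean}
\delta_{q+6}\le\tfrac12\delta_q\le\E m_{q+6}\le2\delta_q .
\end{equation}
So the claim, \eqref{six2} and \eqref{mean} hold for every $q$.

For $n\ge6$, the indices $q=n-6,\dots,n-1$ cover all six directions. Hence \eqref{six2} proves \eqref{p3}, with
\[
M_n=\sum_{q=n-6}^{n-1}(m_q-\E m_q)\,\xi_q\otimes\xi_q .
\]
Finally, $c_{q+6}(R_{q+6})-m_{q+6}\lesssim N^9\delta_q^2$ by \eqref{six}, and $\kappa_{q+6}\le2\delta_q$ by \eqref{mean}. So $b_{q+6}^2\lesssim N^9\delta_q$ on $Q_t$. By \eqref{w1} and \eqref{approx},
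\[
|w_{q+6}|\lesssim b_{q+6}+N^8\delta_{q+6}^3\lesssim N^8\delta_q^{1/2}\quad\text{on }Q_t .
\]
This is \eqref{p2}, and Proposition~\ref{prop} is proved. \qed

\section{Stationary solutions}\label{sec:stat}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Let $u$ be the solution constructed above with $e\equiv K$. By the last assertion of Proposition~\ref{prop}, the pairs $S_{2\pi}(u,B)$ and $(u,B)$ have the same law. Since $S_tS_s=S_{t+s}$, the map $s\mapsto\cL[S_s(u,B)]$ is $2\pi$-periodic.

On a product space, let $\tau$ be uniform on $[0,2\pi]$ and independent of $(u,B)$. Put $(\tilde u,\tilde B)=S_\tau(u,B)$. Then for every $t\in\R$,
\[
\cL[S_t(\tilde u,\tilde B)]=\frac1{2\pi}\int_0^{2\pi}\cL[S_{t+s}(u,B)]\,\dd s ,
\]
and by periodicity this does not depend on $t$.

The identity \eqref{weak} holds for all times outside a single null set, so it also holds for $(\tilde u,\tilde B)$. Conditioning on $\tau$ shows that $\tilde u$ satisfies \eqref{concl} with $e\equiv K$, and that $\tilde B$ has the law of $B$.

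It remains to choose the filtration. Let $\mathcal G_t$ be generated by $\tilde u(r)$ and $\tilde B(r)-\tilde B(r')$ for $r,r'\le t$. Given $\tau=s$, these variables are $\cF_{t+s}$-measurable. Hence they are conditionally independent of $(\tilde B(t+h)-\tilde B(t))_{h\ge0}$, whose conditional law is the same for every $s$. These increments are therefore independent of $\mathcal G_t$. By continuity of paths, $\tilde B$ is a Wiener process for the usual augmentation of $(\mathcal G_t)$, to which $\tilde u$ is adapted. Thus $(\tilde u,\tilde B)$ is a stationary solution. Different values of $K$ give different laws.
\end{proof}

\begin{remark}
By periodicity, the averages $\frac1T\int_0^T\cL[S_t(u,B)]\,\dd t$ converge to $\cL[\tilde u,\tilde B]$ in total variation as $T\to\infty$. So the stationary solution is a limit of ergodic averages, as in \cite[Theorem 6.1]{LZ}, and no subsequence is needed.
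\end{remark}

\end{document}
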